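\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{{\mathcal{L}}}
\newcommand{\RC}{{\mathcal{R}}}
\newcommand{\LR}{{\mathcal{LR}}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=16pt

\title[Automorphisms and Duflo involutions]{Automorphisms of Coxeter groups\\
and Duflo involutions:\\ a short proof and a correction}
\author{Claude}
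\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming some of Lusztig's conjectures, Bonnaf\'e compared the
$\ab$-function, the Duflo involutions and the cells of a weighted Coxeter
group with those of the fixed points of a finite solvable group of
automorphisms. We give a shorter proof, based on a single congruence between
integers equal to $0$ or $1$. One implication of the original statement,
about two-sided cells, fails in type $\widetilde{A}_3$. We correct it and
prove all the other assertions.
\end{abstract}

\maketitle

\tableofcontents

Fix a Coxeter system $(W,S)$ of finite rank, a totally ordered abelian group
$\G$ and a weight function $\ph : W \to \G$ which is positive on $S$. Suppose
that a group $G$ acts on $W$ by automorphisms preserving $S$ and $\ph$. The
fixed points of a subgroup $H$ of $G$ form a datum $(W^H,S_H,\G,\ph_H)$ of the
same kind, which we abbreviate to $W^H$. We write $\ab$, $\D$, $\DC$ and
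$\sim_?$ for Lusztig's two functions, the set of Duflo involutions and the cell
relations of $W$, and we add an index $H$ for those of $W^H$. All these data
are supposed to be bounded; see \S\ref{bounded} for what this means when
$\G\neq\ZM$, and for the conjectures $(P_i)$ of \cite[Chapter 14]{lusztig}.

We prove the following form of Bonnaf\'e's theorem \cite[Theorem A]{bonnafe}.

\bigskip

\noindent{\bf Theorem A.}
{\it Let $G$ be finite and solvable. Suppose that $W^H$ satisfies $(P_1)$ and
$(P_3)$ for every subgroup $H$ of $G$, and that $W$ and $W^G$ satisfy $(P_2)$
and $(P_4)$. Then, for $x$, $y \in W^G$:
\begin{itemize}
\item[{\rm (a)}] $\ab_G(x)=\ab(x)$.

\item[{\rm (b)}] $\DC_G=\DC \cap W^G$.

\item[{\rm (c)}] If $W$ and $W^G$ satisfy $(P_{13})$, then
$x \sim_?^G y \Longleftrightarrow x \sim_? y$ for $? \in \{\LC,\RC\}$.

\item[{\rm (d)}] If $W$ and $W^G$ satisfy $(P_{13})$ and $W^G$ satisfies
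$(P_9)$, then $\sim_\LR^G$ is the equivalence relation generated by the
restrictions of $\sim_\LC$ and $\sim_\RC$ to $W^G$. In particular,
$x \sim_\LR^G y \Longrightarrow x \sim_\LR y$.
\end{itemize}}

\bigskip

\noindent{\sc Remark - } There are two differences with the statement in
\cite{bonnafe}. First, only $(P_1)$ and $(P_3)$ are required of the
intermediate groups $W^H$. Second, \cite{bonnafe} also asserts that
$x \sim_\LR y$ implies $x \sim_\LR^G y$. {\it This implication is false}, even
if $|G|=2$ and all of Lusztig's conjectures hold
(Proposition \ref{counter}). The argument given there overlooks that a chain
of left and right equivalences from $x$ to $y$ may leave $W^G$.~$\square$

\bigskip

Conjecture $(P_3)$ attaches to each $x \in W$ an element $\db(x)$ of $\DC$.
Under the hypotheses of Theorem A, this map determines everything:
$\ab=\D\circ\db$, the set $\DC$ consists of the fixed points of $\db$ and,
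given $(P_{13})$, the left cells are the fibres of $\db$. So the theorem comes
down to the next statement.

\bigskip

\noindent{\bf Proposition B.}
{\it Let $G$ be finite and solvable, and suppose that $W^H$ satisfies $(P_1)$
and $(P_3)$ for every subgroup $H$ of $G$. If $x \in W^G$, then
$\db_G(x)=\db(x)$ and $\D_G(\db(x))=\D(\db(x))$.}

\bigskip

The reason is that the constant term of $h_{x^{-1},x,z}\,\tau(C_z)$ is $1$ for
$z=\db(x)$ and $0$ otherwise. This description of $\db(x)$ does not mention
the $\ab$-function, and it loses nothing under reduction modulo a prime.

The idea of reducing modulo $p$ is Bonnaf\'e's, and so are the congruences of
Proposition \ref{congruences}. We reprove them by counting orbits, without the
formalism of Brauer quotients or the formulas for the Kazhdan--Lusztig element
of a longest element. The main saving comes afterwards. The proof in
\cite{bonnafe} imports $(P_5)$--$(P_8)$ from \cite[Chapter 14]{lusztig},
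obtains (a) from two inequalities and (b) from two inclusions, and compares the
constants $\g_{x,y,z}$. The equality $\db_G(x)=\db(x)$ appears only at the end,
implicitly, in the proof of (c). Proving it first replaces all these
comparisons by one, and neither $(P_7)$ nor $(P_8)$ is needed.
Lemmas \ref{indicator} and \ref{retraction} are special cases of computations
of Lusztig \cite[\S\S 14.5 and 14.7]{lusztig}, and we prove them in full.
In the quasi-split case, the comparison of $W$ and $W^G$ goes back to
\cite[Chapter 16]{lusztig}, where it relies on geometry.

\section{The set-up}

\subsection{The Hecke algebra}
The elementary facts below are in \cite[Chapters 3--5 and 10]{lusztig}; see
\cite{livre} for arbitrary $\G$. Let $\ell$ be the length function of $W$ and
let $A=\ZM[\G]=\bigoplus_{\g \in \G}\ZM e^\g$. For $a \in A$, we write $[a]_\g$
for the coefficient of $e^\g$ and $\deg a$ for the largest exponent that
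occurs, with $\deg 0=-\infty$.

The Hecke algebra $\HC$ has an $A$-basis $(T_w)_{w \in W}$, with
$T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$ and
$T_s^2=1+(e^{\ph(s)}-e^{-\ph(s)})T_s$ for $s \in S$. Thus
$T_w \mapsto e^{\ph(w)}$ is a morphism of algebras $\HC \to A$. The formulas
$\overline{e^\g}=e^{-\g}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$ define a ring
involution, and $\overline{T_w}-T_w$ involves only elements shorter than $w$.
The Kazhdan--Lusztig element $C_w$ is the unique bar-invariant element such
that all coefficients of $C_w-T_w$ have negative degree. The $C_w$ form a
basis, with structure constants defined by
$$C_xC_y=\sum_{z \in W} h_{x,y,z}\,C_z.$$
Let $\tau(h)$ be the coefficient of $T_1$ in $h \in \HC$. Then
\begin{equation}\label{orth}
\tau(T_{x^{-1}}T_y)=\delta_{x,y}.
\end{equation}
Put $\D(z)=-\deg\tau(C_z)$ and let $n_z$ be the leading coefficient of
$\tau(C_z)$. The anti-automorphism $T_w \mapsto T_{w^{-1}}$ sends $C_w$ to
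$C_{w^{-1}}$, whence
\begin{equation}\label{flat}
h_{x,y,z}=h_{y^{-1},x^{-1},z^{-1}}\qquad\text{and}\qquad
\tau(C_z)=\tau(C_{z^{-1}}).
\end{equation}

\subsection{The fixed points}\label{fixed}
Let $S_G$ consist of the longest elements of those subgroups
$W_\omega=\langle\omega\rangle$, for $\omega$ a $G$-orbit in $S$, which are
finite. The statement of Theorem A presupposes the following classical result
\cite[Corollary 3.5 and proof of Proposition 3.4]{hee}: {\it $(W^G,S_G)$ is a
Coxeter system, and its length function $\ell_G$ satisfies}
\begin{equation}\label{lengths}
\ell_G(xy)=\ell_G(x)+\ell_G(y)\iff\ell(xy)=\ell(x)+\ell(y)
\qquad(x,y \in W^G).
\end{equation}
Hence the restriction $\ph_G$ of $\ph$ is a weight function. We write $\HC_G$,
$T_w^G$, $C_w^G$, $h^G_{x,y,z}$, $\tau_G$, \dots\ for the objects attached
to it.

By \eqref{lengths}, $S_G$ is the set of elements of $W^G\setminus\{1\}$ that
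are not a product of two such elements whose $\ell$-lengths add up.
Consequently, if $N$ is normal in $G$, taking fixed points under $N$ and then
under $G/N$ gives the same datum as taking fixed points under $G$.

\section{Reduction modulo $p$}

\begin{quotation}
\noindent{\bf Hypothesis.} {\it In this section only, $G$ has prime order $p$.}
\end{quotation}

\begin{prop}[Bonnaf\'e]\label{congruences}
For $x$, $y$, $z \in W^G$, we have
$$h_{x,y,z}\equiv h^G_{x,y,z}\quad\text{and}\quad
\tau(C_z)\equiv\tau_G(C_z^G)\mod pA.$$
\end{prop}

\begin{proof}
We reduce $\HC$ and $\HC_G$ modulo $p$ without changing notation, so that the
scalars are now $\FM_p[\G]$. The group $G$ acts on the algebra $\HC$, commutes
with the bar involution, and permutes the bases $(T_w)$ and $(C_w)$ as it
permutes $W$. Let $(B_w)$ be either basis, and let $f$ be a linear map on $\HC$
which is constant on $G$-orbits. Every orbit in $W\setminus W^G$ has $p$
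elements, so
$$f(h)=\sum_{w \in W^G}a_wf(B_w)\qquad\text{for all }
h=\sum_{w \in W}a_wB_w \in \HC^G.\leqno{(*)}$$
One such map is $\pi:\HC \to \HC_G$, defined by $\pi(T_w)=T_w^G$ for
$w \in W^G$ and $\pi(T_w)=0$ otherwise.

\medskip

{\it The map $\pi$ is multiplicative on $\HC^G$.} Let $t \in S_G$ be the
longest element of $W_\omega$, let $q=e^{\ph(t)}$, and let $y \in W^G$. We
first check that $\pi(T_tT_y)=T_t^GT_y^G$. If $\ell_G(ty)>\ell_G(y)$, this
follows from \eqref{lengths}. Otherwise $T_y=T_tT_{ty}$. The element
$T_t^2=\sum_{u \in W_\omega}a_uT_u$ is $G$-invariant, $a_1=1$ by \eqref{orth},
and $(W_\omega)^G=\{1,t\}$. Applying $(*)$ to the morphism
$T_w \mapsto e^{\ph(w)}$ gives $q^2=1+a_tq$. Applying it to
$h \mapsto \pi(hT_{ty})$ then gives
$$\pi(T_tT_y)=\pi(T_t^2T_{ty})=T^G_{ty}+(q-q^{-1})T_y^G=T_t^GT_y^G.$$
By $(*)$, it follows that $\pi(T_th)=T_t^G\pi(h)$ for all $h \in \HC^G$.
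Iterating along a reduced expression in $S_G$, we get
$\pi(T_xh)=T_x^G\pi(h)$ for $x \in W^G$. By $(*)$ again,
$\pi(h'h)=\pi(h')\pi(h)$ for all $h$, $h' \in \HC^G$.

\medskip

{\it We have $\pi(C_x)=C_x^G$ for $x \in W^G$.} If $w \in W^G$, then
$\pi(\overline{T_w})=\overline{T_w^G}$, since $\pi$ preserves inverses in
$\HC^G$. So $(*)$, applied to $h \mapsto \overline{\pi(\overline{h})}$, shows
that $\pi(C_x)$ is bar-invariant. Thus $\pi(C_x)-C_x^G$ is bar-invariant and
has coefficients of negative degree. If it were non-zero, its coefficient at
an element of maximal length in its support would be bar-invariant, non-zero
and of negative degree, which is impossible.

\medskip

Now $(*)$, for the basis $(C_w)$, gives
$C_x^GC_y^G=\pi(C_xC_y)=\sum_{z \in W^G}h_{x,y,z}C_z^G$. This is the first
congruence. The second follows from $\tau=\tau_G\circ\pi$.
\end{proof}

\section{Lusztig's conjectures}

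\subsection{Cells}
The preorders $\le_\LC$ and $\le_\RC$ are generated by the relations
$z \le_\LC y$ and $z \le_\RC x$ for $h_{x,y,z}\neq 0$. Together they generate
$\le_\LR$. The corresponding equivalence relations are $\sim_\LC$, $\sim_\RC$
and $\sim_\LR$, and their classes are the left, right and two-sided cells. By
\eqref{flat}, inversion exchanges $\le_\LC$ and $\le_\RC$.

\subsection{Boundedness}\label{bounded}
Lusztig's conjectures concern
$$\ab(z)=\max_{x,y \in W}\deg h_{x,y,z},\qquad
\g_{x,y,z^{-1}}=[h_{x,y,z}]_{\ab(z)}$$
and $\DC=\{z \in W \mid \ab(z)=\D(z)\}$.

\medskip

\begin{quotation}
\noindent{\bf Hypothesis.} {\it The data under consideration are bounded, in
the sense that these maxima exist and that there is no infinite strictly
increasing sequence of values of $\ab$.}
\end{quotation}

\medskip

\noindent{\sc Remark - } This is automatic if $W$ is finite. If $\G=\ZM$, it
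follows from an upper bound on the degrees of the $\tau(T_xT_yT_z)$
\cite[Lemma 13.5]{lusztig}, and Chen and Hu \cite{chenhu} have shown that such
a bound always exists. For arbitrary $\G$, the paper \cite{bonnafe} assumes such
a bound and uses it as one does in $\ZM$: to take maxima and, through
\cite[\S 14.7]{lusztig}, to argue by descending induction on $\ab$. A bounded
subset of $\G$ need not have a largest element, so we have made these two tacit
requirements explicit.

The second one is used only in Lemma \ref{retraction}, to reach the equality
$\ab(\db(x))=\ab(\db(\db(x)))$. That equality is also immediate from $(P_4)$
together with either $(P_{13})$ or $(P_8)$. Since the proof in \cite{bonnafe}
goes through $(P_5)$--$(P_8)$, ours applies whenever that one does.~$\square$

\medskip

Here are the conjectures that occur in Theorem A.
\begin{itemize}
\item[$(P_1)$] $\ab \le \D$ on $W$.
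\item[$(P_2)$] For $d \in \DC$, we have $\g_{x,y,d}=0$ unless $x=y^{-1}$.
\item[$(P_3)$] For each $x \in W$, exactly one $d \in \DC$ satisfies
$\g_{x^{-1},x,d}\neq 0$.
\item[$(P_4)$] $z' \le_\LR z$ implies $\ab(z') \ge \ab(z)$.
\item[$(P_9)$] $z' \le_\LC z$ and $\ab(z')=\ab(z)$ imply $z' \sim_\LC z$.
\item[$(P_{13})$] Each left cell meets $\DC$ in a single element $d$, and
$\g_{x^{-1},x,d}\neq 0$ for all $x$ in that cell.
\end{itemize}

\subsection{The map $\db$}
When $(P_3)$ holds, let $\db(x)$ be the element of $\DC$ that it attaches to
$x$. By \eqref{flat}, $\ab$ and $\DC$ are invariant under inversion and
$\g_{x^{-1},x,z}=\g_{x^{-1},x,z^{-1}}$. Hence $\db(x)^{-1}=\db(x)$. For $x$,
$z \in W$, put
$$\eps(x,z)=\bigl[h_{x^{-1},x,z}\,\tau(C_z)\bigr]_0\in\ZM.$$

\begin{lem}\label{indicator}
Suppose that $(P_1)$ and $(P_3)$ hold. Then $\eps(x,z)=\delta_{z,\db(x)}$ and
$n_{\db(x)}=\pm1$.
\end{lem}

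\begin{proof}
The product $h_{x^{-1},x,z}\,\tau(C_z)$ has degree at most
$\ab(z)-\D(z)\le 0$. So $\eps(x,z)$ is $\g_{x^{-1},x,z}\,n_z$ if $z \in \DC$,
and $0$ otherwise. It therefore vanishes for $z \neq \db(x)$. On the other hand,
$$\sum_{z \in W}\eps(x,z)=[\tau(C_{x^{-1}}C_x)]_0=1$$
by \eqref{orth}. Thus $\eps(x,\db(x))=1$, and $n_{\db(x)}$ divides $1$.
\end{proof}

\begin{lem}\label{retraction}
Suppose that $(P_2)$, $(P_3)$ and $(P_4)$ hold. Then $\ab=\D\circ\db$ and
$\DC=\{z \in W \mid \db(z)=z\}$.
\end{lem}

\begin{proof}
Let $x \in W$ and put $d=\db(x)$, $d'=\db(d)$ and $\alpha=\ab(d')$. By $(P_4)$,
we have $\ab(x)\le\ab(d)\le\alpha$. We claim:
$$\text{\it if $\ab(d)=\alpha$, then $\ab(x)=\ab(d)$ and $d'=d$.}
\leqno{(\dagger)}$$
Computing the coefficient of $C_{d'}$ in $C_{x^{-1}}C_xC_d$ in two ways gives
$$\sum_{u \in W}h_{x^{-1},x,u}\,h_{u,d,d'}
=\sum_{u \in W}h_{x,d,u}\,h_{x^{-1},u,d'}.$$
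In each non-zero term, $\ab(u)\le\alpha$ by $(P_4)$, so both factors have
degree at most $\alpha$. Take the coefficient of $e^{2\alpha}$. By $(P_2)$,
only $u=d$ contributes on the left and only $u=x$ on the right:
$$[h_{x^{-1},x,d}]_\alpha\;\g_{d,d,d'}=[h_{x,d,x}]_\alpha\;\g_{x^{-1},x,d'}.$$
If $\ab(d)=\alpha$, the left side is $\g_{x^{-1},x,d}\,\g_{d,d,d'}\neq 0$. The
two factors on the right are then non-zero. The first gives $\ab(x)\ge\alpha$
and the second gives $d'=\db(x)$, which proves $(\dagger)$.

Now let $x_0=x$ and $x_{i+1}=\db(x_i)$. The sequence $\ab(x_i)$ is
non-decreasing, so by boundedness $\ab(x_i)=\ab(x_{i+1})$ for some $i \ge 1$.
Applying $(\dagger)$ to $x_{i-1},\dots,x_0$ in turn, we obtain
$\ab(x)=\ab(d)=\D(d)$ and $\db(\db(x))=\db(x)$.

It remains to see that every $z \in \DC$ is a value of $\db$. By the definition
of $\ab$, some $\g_{u,y,z}$ is non-zero. Then $u=y^{-1}$ by $(P_2)$, so
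$z=\db(y)$.
\end{proof}

\subsection{Comparison of $W$ and $W^G$}
We now prove the two statements of the introduction.

\begin{proof}[Proof of Proposition B]
Suppose first that $G$ has prime order $p$, and let $d=\db_G(x)$. By
Proposition \ref{congruences} and Lemma \ref{indicator} for $W^G$,
$$\eps(x,d)\equiv\eps_G(x,d)=1 \mod p.$$
So $d=\db(x)$, by Lemma \ref{indicator} for $W$. Moreover, $\tau(C_d)$ and
$\tau_G(C_d^G)$ are congruent modulo $p$ and both have leading coefficient
$\pm1$. They therefore have the same degree, that is, $\D(d)=\D_G(d)$.

In general, if $G \neq 1$, choose a normal subgroup $N$ of prime index.
Induction on $|G|$ compares $W$ with $W^N$. The case just treated, applied to
$G/N$, compares $W^N$ with $W^G$ (see \S\ref{fixed}).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition B, $\db_G$ is the restriction of $\db$.

(a) By Lemma \ref{retraction} and Proposition B,
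$$\ab_G(x)=\D_G(\db(x))=\D(\db(x))=\ab(x).$$

(b) By Lemma \ref{retraction}, $\DC_G$ and $\DC$ are the sets of fixed points
of $\db_G$ and $\db$.

(c) By $(P_{13})$, the left cells of $W^G$ and $W$ are the non-empty fibres of
$\db_G$ and $\db$. For right cells, take inverses.

(d) If $x \sim_\LR^G y$, then $x$ is joined to $y$ by a chain of relations
$\le_\LC^G$ and $\le_\RC^G$ inside their two-sided cell. By $(P_4)$, $\ab_G$ is
constant along this chain. By $(P_9)$ and its image under inversion, each step
is an equivalence $\sim_\LC^G$ or $\sim_\RC^G$. These two relations therefore
generate $\sim_\LR^G$, and we conclude by (c).
\end{proof}

\subsection{A two-sided cell that splits}
Let $W$ be of type $\widetilde{A}_3$, with generators $s_0$, $s_1$, $s_2$,
$s_3$ in cyclic order. Take $\G=\ZM$ and $\ph=\ell$. Let $G$ be the group of
order $2$ which exchanges $s_1$ and $s_3$ and fixes $s_0$ and $s_2$. Then
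$S_G=\{s_0,t,s_2\}$ with $t=s_1s_3$, and $W^G$ is of type $\widetilde{C}_2$
with weights $1$, $2$, $1$.

Both groups are affine, hence bounded. Conjectures $(P_1)$--$(P_{15})$ hold for
$W$ by \cite[Chapter 15]{lusztig}, and for $W^G$ by \cite[Chapter 16]{lusztig}
or \cite{gp}. So every hypothesis of \cite[Theorem A (d)]{bonnafe} is
satisfied.

\begin{prop}\label{counter}
In this example, $s_0 \sim_\LR s_2$ but $s_0 \not\sim_\LR^G s_2$.
\end{prop}

\begin{proof}
If $r$, $s \in S$ are adjacent, then $C_sC_rC_s=C_{srs}+C_s$, so
$s \le_\LR r$. By symmetry, $s_0 \sim_\LR s_1 \sim_\LR s_2$.

Let $V=\{1,s_0,s_2,s_0s_2\}$. If $w \in W^G \setminus V$, then $t$ occurs in a
reduced expression of $w$. The product of the $C^G_s$ along this expression
contains $C^G_w$ with coefficient $1$, so $w \le_\LR^G t$. Now
$h^G_{t,t,t}=e^2+e^{-2}$ and $\tau_G(C^G_{s_0})=e^{-1}$. Hence $(P_4)$ and
$(P_1)$ give
$$\ab_G(w)\ge\ab_G(t)\ge 2>1=\D_G(s_0)\ge\ab_G(s_0).$$
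By $(P_4)$, the left and right cells of $s_0$ in $W^G$ lie in $V$. The right
descent set is constant on left cells, and the left descent set on right cells
\cite[Lemma 8.6]{lusztig}. The four elements of $V$ have distinct descent sets
on either side, so both cells are equal to $\{s_0\}$. By Theorem A (c) and (d),
$\{s_0\}$ is a two-sided cell of $W^G$.
\end{proof}

\noindent{\sc Remark - } No novelty is claimed for this computation. The cells
of $\widetilde{C}_2$ are known for all parameters \cite{guilhot} and, as far as
we recall, splittings of this kind occur in Shi's study of
$\widetilde{C}_n \subset \widetilde{A}_{2n-1}$ \cite{shi}. We have not seen the
conflict with \cite{bonnafe} recorded.~$\square$

\section{Open questions}

Two points are not settled by the arguments above.

\begin{itemize}
\item[$\bullet$] Is Proposition B true without solvability? A positive answer
would extend all of Theorem A, since solvability is used nowhere else.

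\item[$\bullet$] By Theorem A (d), the fixed points in a two-sided cell of $W$
form a union of two-sided cells of $W^G$. How many cells does this union
contain?
\end{itemize}

\end{document}
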